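# Query-optimal simulation of dephasing-assisted energy transfer on a quantum computer

Claude

*Autonomous unpublished manuscript*

## Abstract

Excitonic energy transfer in light-harvesting complexes is governed by the competition between electronic coupling, of strength $\alpha$, and dephasing, of rate $\gamma$. The best existing quantum algorithms simulate it for a time $t$ with at least of order $\alpha t$ queries to the couplings, however strong the dephasing. We give an algorithm that reproduces the full noise-averaged evolution to error $\varepsilon$ with

$$
O\!\left(\tau+\frac{\ln(1/\varepsilon)}{\ln\!\big(e+\ln(1/\varepsilon)/\tau\big)}\right),\qquad \tau=\frac{\alpha^2t}{\alpha+\gamma}\ge1,
$$

queries, so that dephasing lowers the cost. It covers arbitrary site energies, bistable fluctuators, Haken–Strobl and Ornstein–Uhlenbeck noise, trapping and recombination. For the Haken–Strobl model we prove a matching lower bound at every ratio $\gamma/\alpha$. We also give a second algorithm for that model whose gate count is linear in $\tau$ up to logarithmic factors.

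## 1 Introduction

In the first stage of photosynthesis, an absorbed photon creates an exciton that migrates across pigment molecules towards a reaction centre. The surrounding protein makes the molecular energies fluctuate. These fluctuations destroy coherence between sites and may either assist or hinder the transport [2,3]. A simulation must therefore treat couplings and noise together.

Guimarães, Tavares, Barbosa and Vasilevskiy [1] proposed a digital quantum simulation of this process, with $N$ molecules encoded in $O(\log N)$ qubits and an environment of bistable fluctuators. It uses a classical diagonalisation and a first-order product formula. With one fluctuator per molecule, each time step costs $O(N^2\log^2N)$ gates, and the step cannot exceed the fluctuator waiting time. Gallina, Bruschi and Fresch developed related algorithms for white and coloured noise [4].

The strongest bounds now come from general-purpose methods. Write

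$$
F(\tau,\varepsilon)=\tau+\frac{\ln(1/\varepsilon)}{\ln\!\big(e+\ln(1/\varepsilon)/\tau\big)} .\tag{1}
$$

Chen, Gao, Wang and Zhou [6] simulate a time-dependent Hamiltonian of normalisation $\alpha$ with $O(F(\alpha t,\varepsilon))$ queries. Applied to each noise realisation in the interaction picture [5], this gives the same bound for exciton transport. The analogous result holds for Lindblad equations, with the dissipation rate added to $\alpha$ [7–9]. These bounds are optimal in the worst case, but the instances showing this are noiseless. They do not determine the cost at a given dephasing rate.

Dissipation is known to help in other settings. Certain special Lindbladians can be fast-forwarded [10], and damping permits longer product-formula steps when estimating observables [11]. A stiff equation can also be replaced by an effective slow one, with an error tied to the separation of time scales [12].

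Here we show that $\alpha t$ can be replaced by $\alpha^2t/(\alpha+\gamma)$, for arbitrary couplings, input states and precision, and that this is optimal for the Haken–Strobl model. We build on the transducers of Belovs, Jeffery and Yolcu [13], and on the Cayley steps and filter polynomial of Ref. [6]. The new ingredient is a record of the exciton position, extracted from the simulated environment. It lets the circuit query only a small part of the state.

## 2 The physics of the transport

### 2.1 Coherent and hopping regimes

Let $|m\rangle$ denote an exciton on molecule $m$, and set $\hbar=1$. The Hamiltonian at time $s$ is

$$
H(s)=E(s)+V,\qquad E(s)=\sum_m E_m(s)|m\rangle\langle m|,\qquad V=\sum_{m\ne n}J_{mn}|m\rangle\langle n|,\tag{2}
$$

where $\|V\|\le\alpha$ and the real energies $E_m(s)$ are random. For independent white noise around fixed energies $E$, the averaged state obeys the Haken–Strobl equation

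$$
\dot\rho=-i[E+V,\rho]+\sum_m\gamma_m\Big(L_m\rho L_m-\tfrac12\{L_m,\rho\}\Big),\qquad L_m=|m\rangle\langle m| .\tag{3}
$$

Take $\gamma_m=\gamma$. When $\gamma\ll\alpha$, the exciton moves coherently at a rate of order $\alpha$. When $\gamma\gg\alpha$, it hops with Förster-type rates of at most about $2|J_{mn}|^2/\gamma$. The quantity

$$
\tau=\frac{\alpha^2t}{\alpha+\gamma}\tag{4}
$$

thus estimates the number of moves in both regimes. This picture only motivates the results. No hopping approximation is used below.

### 2.2 Decoherence

Divide $[0,t]$ into windows of length $w$, the last of which may be shorter. Let $\varphi_m$ be the integral of $E_m(s)$ over a window. Without couplings, the window multiplies the coherences by the entries of

$$
C_{mn}=\mathbb E\,e^{i(\varphi_m-\varphi_n)} .
$$

We say that the noise *dephases at rate $\gamma=p/w$* if:

(i) the noise in different windows is independent;

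(ii) $C-pI$ is positive semidefinite in every complete window.

It suffices that (i) and (ii) hold conditionally on an auxiliary random variable, which the algorithm samples first.

Correlations between molecules are allowed. If the molecules are independent, put $c_m=\mathbb E e^{i\varphi_m}$. Then $C=cc^\dagger+\mathrm{diag}(1-|c_m|^2)$, so we may take

$$
p=\min_m\,(1-|c_m|^2).\tag{5}
$$

In the construction, each window has finitely many piecewise constant noise realisations. Any noise with $\mathbb E\int|E_m|\,ds<\infty$ can be approximated in this way, with arbitrarily small changes in $C$ and in the averaged evolution. Our query bound does not depend on the number of realisations, so nothing is lost.

## 3 Materials and Methods

The couplings are supplied by a block encoding, a unitary $O$ on the site register and an ancilla such that

$$
\langle0|O|0\rangle=V/\alpha,\qquad O=O^\dagger .
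$$

Any block encoding of $V$ can be made Hermitian with two calls [8]. A *query* is a controlled use of $O$. The site energies and the law of the noise are known. Errors are measured in the diamond norm, relative to the exact noise-averaged channel.

### 3.1 A record of the exciton position

For each window, prepare a noise register in the state $\sum_\xi\sqrt{\Pr(\xi)}\,|\xi\rangle$ and let it control $E(s)$. Discarding these registers performs the noise average.

If $V=0$, an exciton at $m$ leaves the register in the state

$$
|e_m\rangle=\sum_\xi\sqrt{\Pr(\xi)}\,e^{-i\varphi_m(\xi)}|\xi\rangle,\qquad \langle e_m|e_n\rangle=C_{mn}.
$$

By (ii), there are vectors $|f_m\rangle$ with Gram matrix $C-pI$. Families with equal Gram matrices are related by an isometry, so there is an isometry $\Lambda$ with

$$
\Lambda|e_m\rangle=\sqrt p\,|m\rangle|0\rangle+|\bot\rangle|f_m\rangle,\qquad \|f_m\|^2=1-p .\tag{6}
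$$

This is unambiguous state discrimination [14]. The first output register is a *record*, which holds either a site or the blank symbol $\bot$.

We extend $\Lambda$ to the whole noise register and apply it at the end of each complete window. That register never interacts with the exciton again, so the physical channel is unchanged.

Let $P$ project onto the states in which the exciton is at the site named by the latest non-blank record, and let $Q=I-P$. If there is no such record, $P$ acts as zero. Both projectors are constant within a window and commute with $E(s)$. Since $V$ has zero diagonal, $PVP=0$.

### 3.2 Factorising the coupling

For $0<r\le1$, define a map that appends one qubit and the ancilla of $O$:

$$
T=\sqrt\alpha\,\Big[\sqrt r\,|0\rangle\otimes(I-Q/2)+r^{-1/2}|1\rangle\otimes Q\Big]\otimes|0\rangle_{\rm anc}.\tag{7}
$$

Put $\tilde O=\sigma_x\otimes O$, so that $\tilde O^2=I$. Then, for every $r$,

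$$
T^\dagger\tilde OT=VQ+QV-QVQ=V-PVP=V .\tag{8}
$$

Under strong dephasing one expects $\|Q\psi\|\approx\alpha/\gamma$. The choice $r\approx\alpha/\gamma$ then gives $\|T\psi\|^2\approx\alpha^2/\gamma$ instead of $\alpha$. Supplementary Information A.1 proves the estimate we need. Factorisations that are small on the relevant states are also used in low-energy simulation [15]. Here the noise itself keeps the state in the favourable subspace.

### 3.3 The circuit

Call the space of the site, noise and record registers *public*. Subdivide the windows into short steps. Give each step its own *private* copy of the target space of $T$. For a step of length $\delta$, define a unitary on the direct sum of the two spaces by

$$
S_{\rm step}=(I-\Omega)^{-1}(I+\Omega),\qquad \Omega=\sqrt{\delta/2}\begin{pmatrix}0&-T^\dagger\\T&0\end{pmatrix}.\tag{9}
$$

Let $S$ be the chronological product of these unitaries, interleaved with the evolutions under $E(s)$ and with unitary extensions of the maps $\Lambda$. The unitary $S$ uses no queries. One query applies $\tilde O$ to the direct sum of all the private spaces.

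For an integer $q$, let $\beta_j$ be the coefficients of

$$
\beta(z)=\frac1{\sqrt{8q}}\Big(\frac{1+z^2}{2}\Big)^q\sum_{j=0}^{4q-1}z^j .\tag{10}
$$

Parseval's identity gives $\sum_j|\beta_j|^2\le1/2$. The algorithm is as follows.

1. Attach to the public input a clock with amplitudes $\beta_j$, placing the remaining amplitude on an idle value. The private component starts at zero.
2. For $j=0,\dots,4q-1$, apply $S$ to the component with clock value $j$ together with the private component. After each application, apply $i\tilde O$ to the private component.
3. Define success as a public output with the clock in the uniform superposition of $2q,\dots,4q-1$. Perform one round of oblivious amplitude amplification [16].
4. Discard everything except the site register.

Amplification uses steps 1–2, or their inverse, three times. The total is $12q$ queries.

## Results

### General pure dephasing

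**Theorem 1.** *Suppose the noise dephases at rate $\gamma$, and let $\tau$ be given by Eq. (4). For $0<\varepsilon\le1/2$, the averaged evolution can be simulated to error $\varepsilon$ with $O(1+F(\tau,\varepsilon))$ queries. The implied constant is absolute.*

*The same holds if, at the end of each window, the exciton undergoes incoherent jumps $m\to n$ with known probabilities.*

The proof is in A.1 and A.2. It applies to the following environments.

**Bistable fluctuators.** In Ref. [1], each energy is shifted by $\pm g_m/2$, with independent signs redrawn after every waiting time $w$. Equation (5) gives

$$
\gamma=w^{-1}\min_m\sin^2(g_mw/2).\tag{11}
$$

**Haken–Strobl noise.** Take fluctuators with $g_m=2\sqrt{\gamma_m/w}$. One window implements $\mathrm{id}+w\mathcal L+O(w^{3/2})$, where $\mathcal L$ is the generator in Eq. (3). As $w\to0$, the channel tends to $e^{t\mathcal L}$ and Eq. (11) tends to $\min_m\gamma_m$. The query bound has no other dependence on $w$, so Theorem 1 holds for Eq. (3) with $\gamma=\min_m\gamma_m$.

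**Noise with memory.** Let the energies fluctuate as independent Ornstein–Uhlenbeck processes with covariance $g^2e^{-\lambda|s-s'|}$. Conditionally on their values at the window boundaries, the windows are independent. Each phase is then Gaussian, with variance

$$
v(w)=\frac{2g^2}{\lambda^2}\Big(\lambda w-2\tanh\frac{\lambda w}{2}\Big).
$$

Theorem 1 holds with $\gamma=(1-e^{-v(w)})/w$ for any chosen $w$.

**Trapping and recombination.** The reaction centre and the ground state are added as uncoupled sites reached by incoherent jumps. They are assigned their own dephasing, which has no effect if the input has no coherences involving them. In Eq. (3), continuous jump rates are obtained in the same limit $w\to0$.

### Optimality

**Theorem 2.** *Fix any $\alpha,\gamma,t>0$ with $\tau\ge1$, and any $0<\varepsilon\le10^{-4}$. Suppose an algorithm simulates Eq. (3), with $E=0$ and $\gamma_m=\gamma$, to error $\varepsilon$ for every $N$ and every block-encoded $V$. Then it needs $\Omega(F(\tau,\varepsilon))$ queries in the worst case.*

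The proof is in A.3. The query complexity of the Haken–Strobl model is therefore $\Theta(F(\tau,\varepsilon))$.

| Method | Queries, up to constants |
|---|---|
| General Lindblad simulation [7–9], with $E=0$ | $F((\alpha+\gamma)t,\varepsilon)$ |
| Ref. [6] applied to noise realisations | $F(\alpha t,\varepsilon)$ |
| This work, upper and lower bound | $F(\alpha^2t/(\alpha+\gamma),\varepsilon)$ |

### Gate count

The circuit of Section 3.3 minimises queries, but it stores the whole noise history. For equal Haken–Strobl rates, a different algorithm carries the saving over to elementary gates.

**Theorem 3.** *Let $\gamma_m=\gamma$ and $0<\varepsilon\le1/2$. Suppose $O$ acts on $n_0$ qubits and controlled evolutions $e^{-iEu}$ are available. Put $\Xi=[2+(\alpha+\gamma+\|E\|)t]/\varepsilon$. Then Eq. (3) can be simulated to error $\varepsilon$ using*

- *$(1+\tau)\,\mathrm{polylog}\,\Xi$ calls to $O$ and $e^{-iEu}$, and as many classical random variates;*
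- *$n_0(1+\tau)\,\mathrm{polylog}\,\Xi$ further gates.*

The proof is in A.4. No diagonalisation is needed.

## Discussion and Conclusions

Two conclusions follow.

- Dephasing reduces the time term in the query cost by the factor $1+\gamma/\alpha$ relative to the best previous bound, at any precision.
- For the Haken–Strobl model, no algorithm can improve on this by more than a constant, in the coherent, intermediate or hopping regime.

These statements are asymptotic and the constants are large. We claim no practical gain for the dimers of Ref. [1], and no advantage over classical methods for sparse, strongly dephased networks. The lower bound uses large branching networks, so particular geometries may be cheaper. For the other environments we prove only the query upper bound.

It remains open to attain the exact query bound and the gate bound in one circuit. Another open problem is to treat quantum baths at finite temperature.

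## Supplementary Information

### A.1 – Growth of the deformed evolution

**Lemma.** *Let $\kappa\ge1$ and $r=\min\{1,9\kappa\alpha/\gamma\}$. Let $M$ be any operator on the registers of $\tilde O$ with $\|M\|\le\kappa$. In the evolution of Section 3.1, replace $V$ by the possibly non-Hermitian operator $K=T^\dagger MT$. Then every unit input, with the environment in its initial state, satisfies*

$$
\|\psi(t)\|\le\sqrt2\,e^{45\kappa^2\tau}.\tag{12}
$$

*Proof.* Put

$$
h(\psi)=\alpha r\|\psi\|^2+(\alpha/r)\|Q\psi\|^2,\qquad \omega=2\alpha/r .
$$

Equation (7) gives $\|T\psi\|^2\le h(\psi)\le\omega\|\psi\|^2$. Hence

$$
|\langle\psi|K|\psi\rangle|\le\kappa h(\psi),\qquad \|K\psi\|\le\kappa\sqrt{\omega h(\psi)} .\tag{13}
$$

If $r=1$, then $\|K\|\le2\kappa\alpha$ and $\alpha t=\tau(1+\gamma/\alpha)\le10\kappa\tau$. Thus $\|\psi(t)\|\le e^{20\kappa^2\tau}$.

Now let $r<1$, so that $\kappa\omega w=2p/9\le2/9$. Consider a window starting in the state $\psi_0$, and write $h_0=h(\psi_0)$ and $y=\|Q\psi_0\|$. Let $U_E$ be the propagator of $E(s)$. Duhamel's formula and Eq. (13) give

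$$
\psi(u)=U_E(u)\psi_0+\Delta(u),\qquad \|\Delta(u)\|\le\kappa\sqrt\omega\int_0^u\sqrt{h(\psi(s))}\,ds .
$$

The norm $\sqrt h$ is invariant under $U_E$, so

$$
\sqrt{h(\psi(u))}\le\sqrt{h_0}+\kappa\omega\int_0^u\sqrt{h(\psi(s))}\,ds .
$$

Grönwall's inequality yields $h(\psi(u))\le e^{4/9}h_0\le2h_0$. Consequently,

$$
\|\psi(u)\|^2\le\|\psi_0\|^2+4\kappa uh_0,\qquad \|\Delta(w)\|\le\kappa w\sqrt{2\omega h_0}.\tag{14}
$$

The noise register of this window is untouched before the window starts. Omitting that register, write $\psi_0=\sum_m|m\rangle|\chi_m\rangle$. By Eq. (6),

$$
\Lambda U_E(w)\psi_0=\sum_m|m\rangle|\chi_m\rangle\big(\sqrt p\,|m\rangle|0\rangle+|\bot\rangle|f_m\rangle\big).
$$

Let $Q'$ be the projector for the next window. It annihilates the first branch and acts as $Q$ on the second. Since $Q$ is diagonal in $m$,

$$
\|Q'\Lambda U_E(w)\psi_0\|^2=(1-p)y^2 .
$$

Using $y\le\sqrt{2h_0/\omega}$ and Eq. (14),

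$$
\|Q'\Lambda\psi(w)\|^2\le(1-p)y^2+4\kappa wh_0+2\kappa^2w^2\omega h_0\le(1-p)y^2+5\kappa wh_0 .
$$

Therefore $\Phi=\|\psi\|^2+\|Q\psi\|^2$ changes over a complete window according to

$$
\Phi'\le\Phi-py^2+9\kappa wh_0=\Phi+9\kappa\alpha rw\|\psi_0\|^2\le(1+9\kappa\alpha rw)\Phi .
$$

The equality uses $9\kappa w\alpha/r=p$. In a final incomplete window, the same identity and Eq. (14) give $\|\psi(u)\|^2\le(1+9\kappa\alpha ru)\Phi$.

Incoherent jumps with probabilities $k_{nm}$ are implemented by the isometry

$$
|m\rangle\mapsto\Big(1-\sum_nk_{nm}\Big)^{1/2}|m\rangle|\bot\rangle|0\rangle+\sum_n\sqrt{k_{nm}}\,|n\rangle|n\rangle|m\rangle .
$$

We count its second register as a record and include it in $S$. It preserves $\|\psi\|$ and cannot increase $\|Q\psi\|$, so it cannot increase $\Phi$.

Initially $\Phi=2$. Since $\gamma>9\alpha$, we have $9\kappa\alpha rt=81\kappa^2\alpha^2t/\gamma\le90\kappa^2\tau$. This proves Eq. (12). ∎

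### A.2 – Proof of Theorem 1

We analyse the circuit through a generating function. Cauchy estimates are used for a similar purpose in Ref. [9].

**Transfer function.** Write $S(\psi\oplus a)=\psi'\oplus b$ and impose $a=iz\tilde Ob$. For $|z|<1$ these equations have a unique solution, because the private block of $S$ is a contraction. It has the form $\psi'=U(z)\psi$ with $U$ rational. Unitarity of $S$ and $\|a\|\le\|b\|$ imply $\|U(z)\|\le1$. Hence $U$ is analytic on the closed unit disc.

For one step, Eq. (9) reads

$$
\psi'-\psi=-\sqrt{\delta/2}\,T^\dagger(a+b),\qquad b-a=\sqrt{\delta/2}\,T(\psi+\psi').
$$

Eliminating $a$ and $b$, and using $\tilde O^2=I$, gives

$$
\psi'=\frac{I-i\delta K/2}{I+i\delta K/2}\,\psi,\qquad K=\mu\,T^\dagger\big[2z\tilde O-i(1-z^2)\big]T,\tag{15}
$$

with $\mu=1/(1+z^2)$.

Let $\mathcal U(\mu,z)$ be the product of these steps and the interleaved unitaries, with $\mu$ treated as an independent variable. Then $U(z)=\mathcal U\big((1+z^2)^{-1},z\big)$. For $z=e^{i\theta}\ne\pm i$ and this value of $\mu$,

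$$
K=T^\dagger(\tilde O\sec\theta-\tan\theta)T
$$

is Hermitian, so $U(z)$ is unitary. At $z=1$, Eq. (8) gives $K=V$.

From now on, operators are restricted to inputs with the environment in its initial state. Fix $R\ge1$ and choose $r$ as in the Lemma with $\kappa=4R$. As the step lengths tend to zero, $\mathcal U$ converges to the evolution of the Lemma, uniformly for $|\mu|\le R$ and $|z|=1$. For short enough steps it is therefore analytic in $\mu$ on that disc and satisfies

$$
\|\mathcal U(\mu,z)\|\le B:=2e^{720R^2\tau}.\tag{16}
$$

We also take the steps short enough that $U(1)$ implements the target channel to error $\varepsilon/2$. Shortening them costs no queries.

**Polynomial approximation.** Expand $\mathcal U=\sum_k\mu^kU_k(z)$. By Eq. (15), $U_k$ is a polynomial of degree at most $2k$. Cauchy's estimate gives $\|U_k(z)\|\le BR^{-k}$ on $|z|=1$. Define

$$
W(z)=2^{-q}\sum_{k=0}^q(1+z^2)^{q-k}U_k(z),
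$$

which has degree at most $2q$. For $|z|=1$, $z\ne\pm i$ and $\mu=1/(1+z^2)$,

$$
\Big(\frac{1+z^2}{2}\Big)^qU(z)-W(z)=(2\mu)^{-q}\Big[U(z)-\sum_{k\le q}\mu^kU_k(z)\Big].
$$

If $|\mu|\le R/2$, the bracket is the tail of the series and has norm at most $B(|\mu|/R)^q$. If $|\mu|>R/2$, we use $\|U(z)\|=1$ and bound each of the $q+2$ terms by $B(2|\mu|/R)^q$. By continuity, on the whole circle,

$$
\Big\|\Big(\frac{1+z^2}{2}\Big)^qU(z)-W(z)\Big\|\le\eta:=(q+2)BR^{-q}.\tag{17}
$$

**Output of the circuit.** In step 2 the private inputs obey $a_0=0$ and $a_{j+1}=i\tilde Ob_j$. Their generating functions thus satisfy $a(z)=iz\tilde Ob(z)$. The public output at clock value $j<4q$ is therefore the $j$-th Taylor coefficient of $\beta(z)U(z)\psi$.

By Eq. (17) and Parseval's identity, this sequence is within $\eta$ in $\ell^2$ of the corresponding coefficients of

$$
(8q)^{-1/2}\,W(z)\psi\sum_{j<4q}z^j .
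$$

For $2q\le j<4q$, those coefficients all equal $W(1)\psi/\sqrt{8q}$. Their projection onto the uniform clock state is $W(1)\psi/2$. Since $\|W(1)-U(1)\|\le\eta$, the success block $Z$ satisfies

$$
\|Z-U(1)/2\|\le2\eta .
$$

One round of amplification replaces $Z$ by $3Z-4ZZ^\dagger Z$ [16]. As $U(1)$ is an isometry, this equals $U(1)+O(\eta)$. By unitarity, the whole output is within $O(\sqrt\eta)$ of the desired one. The same bound holds in diamond norm after step 4.

**Choice of parameters.** For $q\ge720\tau$, take $R^2=q/(720\tau)$. Then

$$
\eta=2(q+2)\,(720e^2\tau/q)^{q/2}\le(c_1\tau/q)^{q/2}
$$

for an absolute constant $c_1\ge720$.

Put $\zeta=\ln(1/\varepsilon)/\tau$. From $\ln(e+\zeta)\le\sqrt{e+\zeta}$ we get $F/\tau\ge\frac12\sqrt{e+\zeta}$. Choose $q=\lceil c_2F\rceil$ with $c_2\ge2c_1$. Then $\ln[q/(c_1\tau)]\ge\frac12\ln(e+\zeta)$, and so $\eta\le\varepsilon^{c_2/4}$. A large enough absolute constant $c_2$ makes the total error at most $\varepsilon$. ∎

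### A.3 – Proof of Theorem 2

With equal rates, Eq. (3) describes unitary evolution interrupted by position measurements at the times of a Poisson process of rate $\gamma$. We adapt the parity reduction of Ref. [17]. A dephased walk on a path only diffuses, so we use a tree, on which it drifts outwards.

**The network.** Take a $d$-ary tree of depth $L$. Let $A$ map each non-leaf vertex to the normalised uniform superposition of its children, and each leaf to zero. The sites are pairs $(v,b)$ of a vertex and a bit.

For $\sigma\in\{0,1\}^k$, define

$$
G_\sigma|v,b\rangle=|v,b\oplus\sigma_{{\rm depth}(v)}\rangle,\qquad V_\sigma=\frac\alpha2\big(G_\sigma A+A^\dagger G_\sigma\big),
$$

where $\sigma_j=0$ for $j\notin\{1,\dots,k\}$. Let $U_A$ be a unitary dilation of the contraction $A$. The Hermitian unitary

$$
|0\rangle\langle1|\otimes G_\sigma U_A+|1\rangle\langle0|\otimes U_A^\dagger G_\sigma
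$$

block-encodes $V_\sigma/\alpha$ when the extra qubit is taken in the state $|+\rangle$. It uses two queries to $\sigma$.

Start at $(\text{root},0)$ and measure at time $t$. At depth $k$ or more, $b$ equals the parity of $\sigma$. Output $b$ in that case and a random bit otherwise.

If the exact probability of reaching such a depth exceeds $\varepsilon$, a simulation with error $\varepsilon$ finds the parity with probability above $1/2$ for every $\sigma$. This requires at least $k/2$ queries to $\sigma$ [18], and hence at least $k/4$ queries to $O$.

**The depth distribution.** The bit $b$ does not affect the depth. For a vertex $v$, the nonzero vectors $A^j|v\rangle$ are orthonormal. On their span, $A+A^\dagger$ acts as the adjacency matrix of a path, apart from a leak $A^\dagger|v\rangle$ of norm at most $d^{-1/2}$. Over a time $s$, the leak changes the state by at most $\alpha s/(2\sqrt d)$.

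As $d,L\to\infty$, the depth gained between two measurements therefore converges in law to a variable $Y$. The method of images on the half-line gives

$$
\Pr(Y=j)=\Big[\frac{2(j+1)J_{j+1}(x)}{x}\Big]^2,\qquad x=\alpha s,\quad j\ge0,\tag{18}
$$

where $J_n$ is the Bessel function.

By dominated convergence, the final depth converges in law to $X=\sum_iY_i$. Given the lengths $s_i$ of the intervals into which the measurements cut $[0,t]$, the $Y_i$ are independent, with parameters $x_i=\alpha s_i$. Thus $\Pr(X\ge k)>\varepsilon$ forces $k/4$ queries on some finite tree.

**Typical depth.** Apply Parseval's identity to the second and third derivatives of $e^{ix\sin\theta}=\sum_nJ_n(x)e^{in\theta}$. This gives

$$
\mathbb E(Y+1)^2=1+\tfrac34x^2,\qquad \mathbb E(Y+1)^4=1+\tfrac{15}4x^2+\tfrac58x^4 .
$$

The variable $D=Y^2+2Y$ satisfies $Y^2\le D\le3Y^2$, $\mathbb ED=\frac34x^2$ and $\mathbb ED^2=\frac94x^2+\frac58x^4$. By Hölder's inequality,

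$$
\mathbb EY\ge\frac{(\mathbb ED)^{3/2}}{\sqrt{3\,\mathbb ED^2}}\ge\tfrac15\min(x,x^2).
$$

Put $\Sigma=\sum_i\min(x_i,x_i^2)$. Conditionally on the measurement times, $\mathbb EX\ge\Sigma/5$ and $\operatorname{Var}X\le\sum_ix_i^2\le\Sigma+\Sigma^2$. The Paley–Zygmund inequality gives

$$
\Pr(X\ge\Sigma/10\mid\text{times})\ge\frac1{4(26+25/\Sigma)} .\tag{19}
$$

Let $s(u)$ be the length of the interval containing $u$, so that

$$
\Sigma=\int_0^t\min\{\alpha,\alpha^2s(u)\}\,du .
$$

For each $u$, we have $s(u)\ge\min(1/\gamma,t/2)$ with probability at least $1/e$. The fraction of such $u$ is therefore at least $1/(2e)$ with probability at least $1/(2e)$. In that event $\Sigma\ge\tau/(4e)$, because $\alpha t\ge\tau\ge1$ and $\alpha^2t/\gamma\ge\tau$. Equation (19) now yields

$$
\Pr(X\ge\tau/110)>10^{-4}.\tag{20}
$$

This proves that $\Omega(\tau)$ queries are needed.

**Large depths.** We claim that, for integers $k\ge24\tau$,

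$$
\Pr(X\ge k)\ge\Big(\frac{\tau}{840k}\Big)^{2k}.\tag{21}
$$

*Case $\gamma t\le6k$.* The identity $(\alpha t)^2=\tau(\alpha t+\gamma t)$ gives $\tau\le\alpha t\le0.6k$. The positive zeros $j_{n,i}$ of $J_n$ exceed $n$ and satisfy [19]

$$
J_n(x)=\frac{(x/2)^n}{n!}\prod_i\Big(1-\frac{x^2}{j_{n,i}^2}\Big),\qquad \sum_ij_{n,i}^{-2}=\frac1{4(n+1)} .
$$

Take $n=k+1$ and $x=\alpha t$. Since $1-y\ge e^{-2y}$ on $[0,1/2]$, the product is at least $e^{-k/2}$. With probability at least $e^{-6k}$, no measurement occurs before $t$. Equation (18) then gives

$$
\Pr(X\ge k)\ge e^{-7k}\Big(\frac{\tau}{2k}\Big)^{2k},
$$

which implies Eq. (21).

*Case $\gamma t>6k$.* Here $\gamma t>144\tau$, so $\gamma>11\alpha$. Take $\lfloor\gamma t/3\rfloor\ge\gamma t/6$ disjoint cells of length $3/\gamma$.

With probability $(1-e^{-1})^2/e>1/7$, a cell has measurements in its outer thirds and none in its middle third. It then contains an interval with $\alpha/\gamma\le x\le1$, for which $\Pr(Y=1)\ge x^2/5$. Thus the cells independently contribute a step, each with probability at least $\alpha^2/(35\gamma^2)$.

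Split the cells into $k$ groups of at least $\gamma t/(12k)$ cells. Each group contributes a step with probability at least $1-e^{-\tau/(420k)}\ge\tau/(840k)$. This again implies Eq. (21).

**Conclusion.** Let $\zeta=\ln(1/\varepsilon)/\tau$. If $\zeta$ is below a fixed constant, then $F=O(\tau)$ and Eq. (20) suffices. Otherwise take

$$
k=\Big\lfloor\frac{\tau\zeta}{840\ln(e+\zeta)}\Big\rfloor\ge24\tau .
$$

Then $2k\ln(840k/\tau)<\ln(1/\varepsilon)$, so the right side of Eq. (21) exceeds $\varepsilon$ and $k/4$ queries are needed. Together with Eq. (20), this gives $\Omega(F)$. ∎

### A.4 – Proof of Theorem 3

Let $H=E+V$. We use the following result of Low and Wiebe [5]. For $s\le t$, the controlled evolution $e^{-iHs}$ can be implemented to error $1/\mathrm{poly}(\Xi)$ with $(1+\alpha s)\,\mathrm{polylog}\,\Xi$ oracle calls and $O(n_0)$ times as many gates.

We sample the measurement times of A.3 classically, as in Ref. [20], and then skip most intervals by thinning [21]. Put

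$$
\ell=\ln\frac{2+\gamma t}{\varepsilon},\qquad s_*=\frac{\ell}{\gamma}.
$$

The probability that some interval is longer than $s_*$ is at most $(1+\gamma t)e^{-\ell}\le\varepsilon$.

**Case $\alpha s_*>1/2$.** Here $(\alpha+\gamma)t\le(1+2\ell)^2\tau$. Except with probability $\varepsilon$, there are $O(\gamma t+\ell)$ intervals. Simulating all of them directly, with measurements in between, meets the stated bounds.

**Case $\alpha s_*\le1/2$.** Simulate the first and last intervals directly, with a position measurement after the first if they are distinct. Every other interval starts and ends with a measurement. An interval of length $s$ is thus a classical transition $m\to n$ with probability $|\langle n|e^{-iHs}|m\rangle|^2$.

Duhamel's formula gives

$$
D_s:=\frac{e^{-iHs}-e^{-iEs}}{\alpha s}=-i\int_0^1e^{-iHs(1-u)}\,\frac V\alpha\,e^{-iEsu}\,du .\tag{22}
$$

A Riemann sum with $2^b$ nodes has error $O((\alpha+\|E\|)s2^{-b})$. Put the node in uniform superposition and control the evolutions on its $b=O(\log\Xi)$ bits. For $s\le s_*$, this block-encodes $D_s$ with normalisation one and $\mathrm{polylog}\,\Xi$ calls.

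A *trial* from site $m$ applies this encoding to $|m\rangle$ and measures all registers. It moves to the measured site if the ancillas read zero, and otherwise stays at $m$. Since $e^{-iEs}$ is diagonal, it moves to $n\ne m$ with probability

$$
\frac{|\langle n|e^{-iHs}|m\rangle|^2}{(\alpha s)^2}.
$$

Performing a trial with probability $(\alpha s)^2$, and otherwise doing nothing, therefore reproduces the transition.

To select the trials, place independent Poisson *marks* on $[0,t]$ at rate $\nu=2\alpha^2s_*$. For $s\le s_*$ we have $\nu s\le1/2$, so an interval contains a mark with probability

$$
1-e^{-\nu s}\ge\nu s/2\ge(\alpha s)^2 .
$$

In each marked inner interval, perform a trial with probability $(\alpha s)^2/(1-e^{-\nu s})$. Skip the unmarked ones. Given the measurement times, these choices are independent and have the required probabilities.

Since $\gamma\ge\alpha$ in this case, the mean number of marks is $\nu t\le4\ell\tau$. Except with probability $\varepsilon$, there are $O(\ell(1+\tau))$ of them. Only the measurement times adjacent to $0$, $t$ and the marks are needed. By memorylessness, these can be generated from left to right with $O(1)$ exponential variates per mark.

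In both cases, abort if one of the stated bounds on lengths or counts is found to fail. Implement each remaining operation to error $\varepsilon$ divided by the maximum number of operations. The exceptional events do not depend on the input state, so the total diamond-norm error is $O(\varepsilon)$. Rescaling $\varepsilon$ completes the proof. ∎
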